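\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The minimum number of $4$-cycles in graphs of given size and large spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges, no isolated vertices, and spectral radius $\mu$.

Nikiforov proved that $G$ has a $4$-cycle if $m\geq9$ and $\mu>\sqrt m$. Li, Liu and Zhang showed that it then has at least $(1/8-o(1))m^2$ of them.

We prove that if $m$ is large, $\mu\geq\sqrt m$, and $G$ is not a star, then $G$ has at least $\mu(\mu-1)(\mu-2)(\mu-3)/8$ cycles of length $4$. Equality holds only for a clique $K_s$ with $\binom{s+1}{2}$ pendant edges at one vertex. We also find, up to $o(m)$, the least number of $4$-cycles forced by $\mu>\sqrt m$.\medskip

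\textbf{Keywords: }\textit{4-cycles; graph spectral radius; supersaturation; pineapple graph.}

\textbf{AMS classification: }05C50, 05C35.
\end{abstract}

Let $G$ be a graph with $m$ edges and no isolated vertices. Write $\mu=\mu(G)$ for the spectral radius of its adjacency matrix and $c(G)$ for the number of its $4$-cycles. How small can $c(G)$ be if $\mu\geq\sqrt m$? Stars satisfy $\mu=\sqrt m$ and have no cycles, but Nikiforov \cite{Nik09} proved the following:\medskip

\emph{If $m\geq9$ and $\mu>\sqrt m$, then $c(G)\geq1$.}\medskip

Zhai, Lin and Shu \cite{ZLS21} found in such graphs a $K_{2,t}$ with $t>\sqrt m/4$. Ning and Zhai \cite{NiZh25} introduced the function
\[
f(m)=\min\{c(G):G\text{ has }m\text{ edges and }\mu(G)>\sqrt m\}
\]
and showed that $f(m)\geq m^2/2000$ for large $m$. The best result so far appears to be that of Li, Liu and Zhang \cite{LLZ26}, extended to other bipartite graphs in \cite{LLLZ26}:\medskip

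\emph{As $m$ tends to infinity, $f(m)=(1/8+o(1))m^2$.}\medskip

The constant $1/8$ does not single out an extremal graph: books, random graphs of density about $1/2$, and cliques with pendant edges all attain it. Our main result is an exact inequality.

Let $Q_s$ be the clique $K_s$ with $\binom{s+1}{2}$ pendant edges attached to one of its vertices. It has $s^2$ edges and $3\binom s4$ cycles of length $4$. Also $\mu(Q_s)=s$, with eigenvector equal to $1$ at the dominating vertex, $1/2$ on the rest of the clique, and $1/s$ elsewhere.

\begin{theorem}
\label{th1}There is an $m_0$ such that if $m\geq m_0$, $\mu\geq\sqrt m$, and $G$ is not a star, then
\begin{equation}
c(G)\geq\frac{\mu(\mu-1)(\mu-2)(\mu-3)}{8}=3\binom{\mu}{4}. \label{main}
\end{equation}
Equality holds if and only if $m=s^2$ and $G=Q_s$ for some integer $s$.
\end{theorem}

Hence, for large $s$, a graph with $m\geq s^2$ edges and at most $3\binom s4$ cycles of length $4$ satisfies $\mu\leq\sqrt m$. For $s=3$ this sentence is Nikiforov's theorem. The threshold $s^2$ is exact, since $Q_s$ with a pendant edge removed has $\mu>\sqrt{s^2-1}$; see Li \cite{Li26}, Proposition 1.3.

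When $m$ is not a square, the bound $3\binom{\sqrt m}{4}$ is off by $O(m)$, and we determine this correction too.

\begin{theorem}
\label{th2}Let $\vartheta$ be the fractional part of $\sqrt m$. Then
\[
f(m)=3\binom{\sqrt m}{4}+\frac{(2\sqrt\vartheta-\vartheta)(1-\vartheta)}{4}\,m+o(m).
\]
In particular, $f(m)=\frac18m^2-\frac34m^{3/2}+O(m)$.
\end{theorem}

We do not compute $m_0$, and we have not been able to prove (\ref{main}) for all $m\geq9$.

Several ingredients come from earlier work. The eigenequation is applied twice at a largest entry, as in \cite{Nik09}. Concentrated and spread eigenvectors are treated separately, as in \cite{LLZ26,LLLZ26}. Cliques with pendant edges were shown in \cite{Li26} to be extremal for a related problem on the maximum degree. The order of deletion in Lemma \ref{le2} is the one used by Chiba and Nishizeki \cite{ChNi85} to list $4$-cycles.

\subsection*{Proofs}

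For a graph $G$, a vertex $v$, and a set of vertices $X$, we write:

- $A(G)$ for the adjacency matrix, $E(G)$ for the edge set, and $e(G)$ for the number of edges;

- $G[X]$ for the graph induced by $X$, and $e(X)$ for $e(G[X])$;

- $\Gamma(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and $d_X(v)$ for $|\Gamma(v)\cap X|$; for a subgraph $H$, $d_H(v)$ is the degree in $H$.\medskip

Set $g(x)=x(x-1)(x-2)(x-3)$. We begin with some standard facts.

\begin{fact}
\label{fa}Let $H$ be a graph with $e$ edges and spectral radius $\nu$. Then:

(a) $8c(H)=\tr A(H)^4-2\sum d(v)^2+2e$;

(b) $\nu(\nu+1)\leq2e$ and $\sum d(v)^2\leq e(e+1)$;

(c) if $t>0$ and no entry of the vector $\mathbf y$ exceeds $t$, then
\[
\sum_v d(v)y_v\leq te+\frac{\nu}{2t}\|\mathbf y\|^2.
\]
\end{fact}

Part (a) counts closed walks. In (b), the first bound is Stanley's \cite{Sta87}, and the second follows by summing $d(i)+d(j)\leq e+1$ over the edges. For (c), sum $y_i+y_j\leq t+y_iy_j/t$ over the edges and use the Rayleigh principle.

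We shall also use that if $B$ is symmetric with all eigenvalues less than $\mu$, then
\begin{equation}
\mu^2(\mu I-B)^{-1}=\mu I+B+B(\mu I-B)^{-1}B. \label{res}
\end{equation}

The first lemma counts the $4$-cycles through a vertex.

\begin{lemma}
\label{le1}Let $G$ be a connected graph, not a star, with $\mu=\mu(G)\geq2$ and $e(G)\leq\mu^2$. For a vertex $r$, set
\[
H=G-r,\quad\delta=\mu-\mu(H),\quad M=\mu^2-d(r),\quad R=(\mu I-A(H))^{-1},
\]
and let $b_v=|\Gamma(v)\cap\Gamma(r)|$ for $v\neq r$. Then $M\geq e(H)$, and:

(a) $\langle R\mathbf b,\mathbf b\rangle\geq(\mu-2)M$;

(b) $8c(G)\geq8c(H)+4M(\delta(\mu-2)-2)$;

(c) $e(H)\geq\mu^2/4$ if $\mu$ is sufficiently large.
\end{lemma}

\begin{proof}
Clearly $M\geq e(H)$, and $\delta>0$ as $G$ is connected. Let $\mathbf u$ be the indicator vector of $\Gamma(r)$, so that $\mathbf b=A(H)\mathbf u$. Take the eigenvector to $\mu$ with entry $1$ at $r$. Its restriction to $H$ is $R\mathbf u$, so the eigenequation at $r$ reads $\langle R\mathbf u,\mathbf u\rangle=\mu$. By (\ref{res}),
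\[
\langle R\mathbf b,\mathbf b\rangle=\mu^3-\mu d(r)-\langle A(H)\mathbf u,\mathbf u\rangle\geq\mu M-2e(H),
\]
which gives (a).

The largest eigenvalue of $R$ is $1/\delta$, so $\|\mathbf b\|^2\geq\delta(\mu-2)M$. Exactly $\sum\binom{b_v}{2}$ cycles of length $4$ contain $r$, and $\sum b_v\leq2e(H)\leq2M$. This gives (b).

Finally, $e=e(H)\geq1$ since $G$ is not a star, and Fact \ref{fa}(b) gives
\[
e(e+1)\geq\|\mathbf b\|^2\geq(\mu-\sqrt{2e})(\mu-2)e.
\]
For large $\mu$ this fails if $e<\mu^2/4$.
\end{proof}

The second lemma absorbs the degree term of Fact \ref{fa}(a), even in the presence of very large degrees. For a real symmetric matrix $F$, set
\[
\rho_i=\sum_{j\neq i}F_{ij}^2,\qquad S(F)=\sum_i\rho_i,\qquad J(F)=\tr F^4-2\sum_i\rho_i^2.
\]

\begin{lemma}
\label{le2}Let $F$ be real symmetric, with $|F_{ij}|\leq L$ for $i\neq j$.

(a) If $F=\begin{pmatrix}a&\mathbf u^T\\ \mathbf u&F'\end{pmatrix}$, then $J(F)\geq J(F')+4\|F'\mathbf u+\frac a2\mathbf u\|^2-4L^2S(F)$.

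(b) $J(F)\geq\sum_iF_{ii}^4-\frac43LS(F)^{3/2}-L^2S(F)$.
\end{lemma}

\begin{proof}
Summing the squares of the entries of $F^2$, we find that
\[
\tr F^4=\tr F'^4+a^4+2\|\mathbf u\|^4+4\|F'\mathbf u+\tfrac a2\mathbf u\|^2+3a^2\|\mathbf u\|^2.
\]
Let $\rho_i'$ refer to $F'$. Since $\sum\rho_i^2=\|\mathbf u\|^4+\sum(\rho_i'+u_i^2)^2$, we get
\begin{equation}
J(F)\geq J(F')+a^4+4\|F'\mathbf u+\tfrac a2\mathbf u\|^2-4\sum u_i^2\rho_i'-2\sum u_i^4. \label{step}
\end{equation}
The two subtracted terms total at most $4\sum u_i^2\rho_i\leq4L^2S(F)$, proving (a).

We prove (b) by induction on the order, the case of order $1$ being trivial. Reorder so that $\rho_1=\|\mathbf u\|^2$ is the largest of the $\rho_i$. Set $S=S(F)$ and $S'=S(F')=S-2\rho_1$. Then
\[
\sum u_i^2\rho_i'\leq\min\{\rho_1^2,L^2S'\}\leq L\rho_1\sqrt{S'}\leq\frac L3\left(S^{3/2}-S'^{3/2}\right)
\]
and $2\sum u_i^4\leq L^2(S-S')$. Now (\ref{step}) completes the induction step.
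\end{proof}

\subsubsection*{Proof of Theorem \ref{th1}}

To cover Theorem \ref{th2} as well, we study any sequence of connected graphs $G$, none of them a star, such that
\begin{equation}
\mu=\mu(G)\to\infty,\qquad e(G)\leq\mu^2,\qquad8c(G)\leq g(\mu)+O(\mu^2). \label{hyp}
\end{equation}
Note that $g(\mu)=\mu^4-6\mu^3+O(\mu^2)$. Asymptotic notation refers to this sequence and is uniform over the vertices.

We first show that the eigenvector is spread out. Then we find a vertex incident with about half of the edges. Finally we compare the rest of the graph with a clique.

Let $\mathbf x$ be a positive eigenvector to $\mu$.

\begin{claim}
\label{cl1}$\max_vx_v^2=O(\|\mathbf x\|^2/\mu)$.
\end{claim}

\begin{proof}
Scale $\mathbf x$ so that its largest entry is $x_r=1$, and set $N=\|\mathbf x\|^2$. If the claim fails, we may pass to a subsequence with $N=o(\mu)$. We have
\[
e(G)\leq\mu^2=\sum_{i\in\Gamma(r)}\sum_{j\in\Gamma(i)}x_j\leq d(r)+\sum_{ij\in E(G-r)}(x_i+x_j),
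\]
and therefore
\begin{equation}
\sum_{ij\in E(G-r)}(1-x_i)(1-x_j)\leq\sum_{ij\in E(G-r)}x_ix_j\leq\frac{\mu N}{2}=o(\mu^2). \label{edges}
\end{equation}
By Lemma \ref{le1}(c), some vertex $r'\neq r$ satisfies $x_{r'}=1-o(1)$.

Let $U=\{v:x_v\geq1/2\}$ and let $W$ be the set of the other vertices. Then $|U|\leq4N=o(\mu)$, and $e(W)=o(\mu^2)$ by (\ref{edges}). Thus $G[U]$ and $G[W]$ have spectral radius $o(\mu)$. Set $\tau=\sum_{i\in U}x_i^2\geq2-o(1)$, and for $w\in W$ set $z_w=\sum_{i\in\Gamma(w)\cap U}x_i$. From
\[
\mu N\leq o(\mu)N+2\|\mathbf z\|\sqrt{N-\tau}\leq o(\mu)N+N\|\mathbf z\|/\sqrt\tau
\]
we obtain $\|\mathbf z\|^2\geq(1-o(1))\mu^2\tau$.

For distinct $i,j\in U$, let $p_{ij}$ be the number of their common neighbors in $W$. Summing over ordered pairs,
\[
\sum p_{ij}x_ix_j=\|\mathbf z\|^2-\sum_{i\in U}d_W(i)x_i^2\geq(1-o(1))(\tau-1)\mu^2.
\]
Also $\sum_{i\neq j}x_i^2x_j^2\leq\tau^2-2+o(1)$ and $\sum p_{ij}\leq|U|e(G)=o(\mu^3)$. The Cauchy--Schwarz inequality gives
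\[
8c(G)\geq2\sum p_{ij}(p_{ij}-1)\geq(2-o(1))\frac{(\tau-1)^2}{\tau^2-2}\,\mu^4.
\]
The fraction increases for $\tau\geq2$. If $|U|\geq3$, then $\tau\geq9/4-o(1)$, so $8c(G)\geq(50/49-o(1))\mu^4$, contrary to (\ref{hyp}). Hence $U=\{r,r'\}$.

Set $y=x_{r'}$, $p=p_{rr'}$ and $B=A(G[W])$. The restriction of $\mathbf x$ to $W$ is $(\mu I-B)^{-1}\mathbf z$, so the eigenequations at $r$ and $r'$ give
\[
\mu(1+y^2)\leq2y+\langle(\mu I-B)^{-1}\mathbf z,\mathbf z\rangle.
\]
The entries of $\mathbf z$ lie in $[0,2]$. Thus $\langle B\mathbf z,\mathbf z\rangle\leq8e(W)$ and $\|B\mathbf z\|^2\leq4e(W)(e(W)+1)$. As $(\mu I-B)^{-1}$ has norm $O(1/\mu)$ and $e(W)=o(\mu^2)$, identity (\ref{res}) yields, for large $\mu$,
\[
\mu^2(1+y^2)\leq2\mu y+\|\mathbf z\|^2+e(W)=2\mu y+d_W(r)+y^2d_W(r')+2yp+e(W).
\]
Here $d_W(r)+e(W)\leq\mu^2-d_W(r')$ and $d_W(r')\geq p$. Therefore
\[
\mu^2y^2\leq2\mu y+(y^2+2y-1)p\leq2\mu y+2y^2p,
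\]
that is, $p\geq\mu^2/2-\mu/y$. So $8c(G)\geq4p(p-1)\geq\mu^4-(4+o(1))\mu^3$, again contrary to (\ref{hyp}).
\end{proof}

From now on let $\|\mathbf x\|^2=\mu$, so that the entries of $\mathbf x$ are $O(1)$, and let $r$ be a vertex of maximum degree.

\begin{claim}
\label{cl2}$d(r)=(1/2+o(1))\mu^2$.
\end{claim}

\begin{proof}
Let $A=A(G)$ and $F=A-\mathbf{xx}^T$. The entries of $F$ are $O(1)$, and
\[
F\mathbf x=0,\qquad A^2=F^2+\mu\mathbf{xx}^T,\qquad S(F)\leq2e(G)-\mu^2\leq\mu^2.
\]
In particular $d(v)=\rho_v+\mu x_v^2+x_v^4$, and Fact \ref{fa}(a) becomes
\begin{equation}
8c(G)=\mu^4+J(F)-4\mu\sum d(v)x_v^2+2\mu^2\sum x_v^4+O(\mu^2). \label{count}
\end{equation}
By (\ref{hyp}), $J(F)\leq O(\mu^3)$. By Lemma \ref{le2}(b), $J(F')\geq-O(\mu^3)$ for every principal submatrix $F'$.

For a vertex $v$, let $\mathbf z^{(v)}$ have entries $(F^2)_{vj}$, $j\neq v$. If $v$ is placed first in Lemma \ref{le2}(a), then $\mathbf z^{(v)}=F'\mathbf u+a\mathbf u$ and $\|a\mathbf u\|=O(\mu)$. Hence
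\begin{equation}
\|\mathbf z^{(v)}\|=O(\mu^{3/2})\qquad\text{for every }v. \label{row}
\end{equation}

Set $\varepsilon=\mu^{-1/16}$ and $X=\{r\}\cup\{v:x_v>1+\varepsilon\}$. We show that $|X|=o(\mu)$. Delete from $F$ the at most $\mu^{1/2}$ indices with $\rho_v>\mu^{3/2}$. By Lemma \ref{le2}(a), the remaining matrix $F_1$ satisfies $J(F_1)\leq O(\mu^3)$. Hence $\tr F_1^4=O(\mu^{7/2})$, and $F_1$ has norm $O(\mu^{7/8})$. Let $X_1$ consist of the indices of $F_1$ lying in $X\setminus\{r\}$. All entries of $F_1$ within $X_1$ are less than $-2\varepsilon$, so $2\varepsilon|X_1|=O(\mu^{7/8})$. Thus $|X|=O(\mu^{15/16})$.

Let $G'=G-X$ and $q_v=d(v)/\mu^2$. It suffices to prove the claim along subsequences on which
\[
2e(G')/\mu^2\to\theta,\qquad\sum_{v\in X}q_v\to q,\qquad q_r\to q_0.
\]
Since $e(X)=o(\mu^2)$, we have $\theta/2+q\leq1$. The products $x_ix_j$ over the edges meeting $X$ total at most $\mu\sum_{v\in X}x_v^2=o(\mu^2)$, and so
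\[
\sum_{ij\in E(G')}x_ix_j=(1/2-o(1))\mu^2.
\]
As $x_v\leq1+\varepsilon$ on $G'$, it follows that $1\leq\theta\leq2$ and $q\leq1/2$.

Let $F_0$ be the submatrix of $F$ on $G'$. Its off-diagonal entries have modulus at most $(1+\varepsilon)^2$, and
\[
S(F_0)\leq2e(G')-4\sum_{ij\in E(G')}x_ix_j+\mu^2=(\theta-1+o(1))\mu^2.
\]
Apply Lemma \ref{le2}(a) to $r$ and then to the other vertices of $X$, and apply Lemma \ref{le2}(b) to $F_0$. In view of (\ref{row}),
\[
J(F)\geq4\|\mathbf z^{(r)}\|^2-\left(\tfrac43(\theta-1)^{3/2}+o(1)\right)\mu^3.
\]
From $F^2\mathbf x=0$ we get $\sum_{j\neq r}z_j^{(r)}x_j=-(d(r)-\mu x_r^2)x_r$, whence $\|\mathbf z^{(r)}\|^2\geq(q_r^2x_r^2-o(1))\mu^3$. Next, Fact \ref{fa}(c) for $G'$, with $y_v=x_v^2$ and $t=(1+\varepsilon)^2$, gives
\[
\sum d(v)x_v^2\leq\mu^2\sum_{v\in X}q_vx_v^2+|X|\mu+(1+\varepsilon)^2e(G')+\frac\mu2\sum x_v^4.
\]
Substituting these bounds in (\ref{count}) and using (\ref{hyp}), we obtain
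\begin{equation}
6\leq2\theta+\tfrac43(\theta-1)^{3/2}+4q_r(1-q_r)x_r^2+4\sum_{v\in X\setminus\{r\}}q_vx_v^2+o(1). \label{loss}
\end{equation}

It remains to bound $x_v$ for $v\in X$. We use $\mu^2x_v=\sum_j(A^2)_{vj}x_j$. The term $j=v$ equals $q_v\mu^2x_v$. For $j\in X\setminus\{v\}$ we have $(A^2)_{vj}=z_j^{(v)}+\mu x_vx_j$, so by (\ref{row}) these terms total $O(\mu^{3/2}|X|^{1/2}+\mu|X|)=o(\mu^2)$. For $j\notin X$ we have $(A^2)_{vj}\leq d_{G'}(j)+|X|$. Since $\sum x_j=\mu^{-1}\sum d(j)x_j=O(\mu)$, Fact \ref{fa}(c) bounds the total of these terms by $(1+\varepsilon)e(G')+\mu^2/2+o(\mu^2)$. Thus
\[
(1-q_v)x_v\leq(\theta+1)/2+o(1)\qquad\text{for }v\in X.
\]

By the choice of $r$, we have $q_v\leq q/2+o(1)$ for $v\in X\setminus\{r\}$. So (\ref{loss}) implies that
\begin{equation}
6\leq2\theta+\tfrac43(\theta-1)^{3/2}+(\theta+1)^2\left[\frac{q_0}{1-q_0}+\frac{q-q_0}{(1-q/2)^2}\right]. \label{limit}
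\end{equation}
The bracket is at most $q/(1-q)$, with equality only if $q_0=q$. In turn, $q/(1-q)\leq(2-\theta)/\theta$. Put $\theta=1+t$, where $0\leq t\leq1$. Then the right side of (\ref{limit}) is at most
\[
6-\frac{2t}{1+t}-t^2+\frac43t^{3/2}\leq6-(t+t^2)+\frac23(t+t^2)\leq6-\frac t3.
\]
Hence $\theta=1$, the bracket equals $1$, and $q_0=q=1/2$.
\end{proof}

Let $H,\delta,M,R,\mathbf b$ be as in Lemma \ref{le1}, and set $\nu=\mu(H)$ and $k=\nu+1$. Restricting $\mathbf x$ to $H$ shows that $\nu\geq\mu-2x_r^2$, so $\delta=O(1)$. Define $\eta$ by
\[
2M=(1+\eta)\nu k.
\]
Fact \ref{fa}(b) gives $\eta\geq0$, and Claim \ref{cl2} gives $\eta\to0$. Below, $O(\eta)$ and $o(\eta)$ mean $\eta\cdot O(1)$ and $\eta\cdot o(1)$; in particular, they vanish when $\eta=0$.

Let $\mathbf y$ be a nonnegative eigenvector of $H$ to $\nu$ with $\|\mathbf y\|^2=k$. Set $\sigma=\sum y_v$ and $\beta=(1-\eta)^{-1/2}$.

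\begin{claim}
\label{cl3}We have $\max y_v\leq\beta$ and $k/\beta\leq\sigma\leq k\beta$. For each fixed $j\geq2$, we have $\sum y_v^j=k(1+O(\eta))$.
\end{claim}

\begin{proof}
Let $\alpha=\max y_v$. The eigenequation at a largest entry gives $\nu\alpha\leq\sigma-\alpha$. Since $\nu\sigma=\sum d_H(v)y_v$, Fact \ref{fa}(c) shows that for every $t\geq\alpha$,
\[
k\alpha\leq\sigma\leq\frac k2\left((1+\eta)t+\frac1t\right).
\]
Taking $t=\alpha$ gives $\alpha\leq\beta$, and then $t=\beta$ gives $\sigma\leq k\beta$. Also $k\leq\beta\sigma$ and $\sum y_v^j\leq k\beta^{j-2}$. Finally, with the weights $y_v^2/k$, the mean of $1/y_v$ is $\sigma/k\leq\beta$. So Jensen's inequality gives $\sum y_v^j\geq k\beta^{2-j}$.
\end{proof}

Let $Z=A(H)-\mathbf{yy}^T$, and from here on let $\rho_v$ refer to $Z$. Since $Z\mathbf y=-\mathbf y$, we have
\[
A(H)^2=Z^2+(\nu-1)\mathbf{yy}^T,\qquad\tr A(H)^4=\nu^4-1+\tr Z^4.
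\]
Thus $d_H(v)=\rho_v+w_v$, where $w_v=(\nu-1)y_v^2+y_v^4$. By Fact \ref{fa}(a),
\begin{equation}
8c(H)=\nu^4-1+J(Z)-4\sum d_H(v)w_v+2\sum w_v^2+2e(H). \label{cH}
\end{equation}
Claim \ref{cl3} gives $w_v\leq\nu\beta^4$, $\sum w_v=\nu k(1+O(\eta/\mu))+O(\eta\mu^2/\mu)$, and $\sum w_v^2=\nu^2k(1+O(\eta))$. Here the error in $\sum w_v$ is $O(\eta\mu)$ because $\sum y_v^2=k$ exactly. Hence
\begin{equation}
S(Z)=2e(H)-\sum w_v\leq\eta\nu k+O(\eta\mu). \label{SZ}
\end{equation}

\begin{claim}
\label{cl4}$8c(H)\geq g(k)-(2+o(1))\eta\mu^3$.
\end{claim}

\begin{proof}
By Lemma \ref{le2}(b) and (\ref{SZ}),
\[
J(Z)\geq\sum y_v^8-O(\eta^{3/2}\mu^3+\eta\mu^2)=k-o(\eta\mu^3).
\]
Fact \ref{fa}(c), applied to $\mathbf w$ with $t=\nu\beta^4$, gives
\begin{align}
4\sum d_H(v)w_v-2\sum w_v^2&\leq4\nu\beta^4M-2(1-\beta^{-4})\sum w_v^2\nonumber\\
&=2\nu^2k\left(1+\eta+O(\eta^2)\right). \label{dw}
\end{align}
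Now use (\ref{cH}), the bound $2e(H)\geq\nu k$, and the identity $g(k)=\nu^4-1+k-2\nu^2k+\nu k$.
\end{proof}

\begin{claim}
\label{cl5}$\delta\leq2+o(\eta)$.
\end{claim}

\begin{proof}
Let $\mathbf d$ be the degree vector of $H$. By (\ref{SZ}) and (\ref{dw}),
\[
\|\mathbf d\|^2=\sum\rho_v^2+2\sum d_H(v)w_v-\sum w_v^2\leq\nu^2k+O(\eta^2\mu^4+\eta\mu^3).
\]
The projection of $\mathbf d$ on $\mathbf y$ has squared length $\nu^2\sigma^2/k$, which lies between $\nu^2k(1-\eta)$ and $\nu^2k/(1-\eta)$. So the component of $\mathbf d$ orthogonal to $\mathbf y$ has squared length $o(\eta\mu^4)$. The squares of the other eigenvalues of $H$ total $2e(H)-\nu^2=o(\mu^2)$, so $R$ has norm $O(1/\mu)$ on the orthogonal complement of $\mathbf y$.

The entries of $R=\sum_{j\geq0}A(H)^j/\mu^{j+1}$ are nonnegative, and $0\leq\mathbf b\leq\mathbf d$ entrywise. Hence Lemma \ref{le1}(a) gives
\begin{equation}
(\mu-2)M\leq\langle R\mathbf b,\mathbf b\rangle\leq\langle R\mathbf d,\mathbf d\rangle\leq\frac{\nu^2k}{(1-\eta)\delta}+o(\eta\mu^3). \label{chain}
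\end{equation}
If $\delta\geq2$, the left side is at least $(1+\eta)\nu^2k/2$. Then $1/\delta\geq(1-\eta^2)/2-o(\eta)$, and the claim follows.
\end{proof}

We now put the estimates together. The function
\[
\varphi(t)=g(k)+2\nu k\left(t(\nu+t-2)-2\right)-g(\nu+t)
\]
satisfies $\varphi(2)=0$, and $\varphi'(t)=-(2+o(1))\mu^3$ for bounded $t$. Since $\mu=\nu+\delta$, Lemma \ref{le1}(b) gives
\begin{equation}
8c(G)-g(\mu)\geq8c(H)-g(k)+(2+o(1))(2-\delta)\mu^3+(2\delta+o(1))\eta\mu^3. \label{sum}
\end{equation}
Together with (\ref{hyp}) and Claims \ref{cl4} and \ref{cl5}, this forces $\delta\to2$. Moreover, $2-\delta\geq|2-\delta|-o(\eta)$ by Claim \ref{cl5}. Using Claim \ref{cl4} once more, we arrive at
\begin{equation}
8c(G)-g(\mu)\geq(2-o(1))\left(|2-\delta|+\eta\right)\mu^3. \label{stab}
\end{equation}

Suppose now that Theorem \ref{th1} fails. Then there are graphs $G$ with $m\to\infty$, $\mu\geq\sqrt m$ and $8c(G)\leq g(\mu)$, none of which is a star or a $Q_s$. Replace each $G$ by a component with the same spectral radius. This component is not a star or a $Q_s$, for otherwise it would have $\mu^2\geq m$ edges and would be all of $G$. Thus (\ref{hyp}) holds, and (\ref{stab}) shows that eventually $\eta=0$ and $\delta=2$.

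For such a graph, $2M=\nu k\leq2e(H)$, so $e(H)=M$ and $e(G)=\mu^2$. Claim \ref{cl3} shows that every $y_v$ is $0$ or $1$, and (\ref{SZ}) shows that $Z$ is diagonal. Hence $H$ consists of $K_k$ and isolated vertices, and $\mu=k+1$.

Both ends of (\ref{chain}) now equal $\nu^2k/2$. As $R\geq I/\mu$ entrywise, this gives $\mathbf b=\mathbf d$, so $r$ is joined to the whole clique. By connectivity, $r$ is also joined to the isolated vertices of $H$. Therefore $G=Q_{k+1}$, a contradiction. Since $Q_s$ gives equality in (\ref{main}), Theorem \ref{th1} is proved.\hfill$\square$

\subsubsection*{Proof of Theorem \ref{th2}}

For $z\geq0$ let $\psi(z)=2(2\sqrt z-z)(1-z)$, and let $h$ be the $1$-periodic function that agrees with $\psi$ on $[0,1]$. Set $\lambda=\sqrt m$. We have to show that
\[
8f(m)=g(\lambda)+h(\lambda)\lambda^2+o(\lambda^2).
\]

On $[0,1]$ the function $\psi$ is concave, with $\psi(0)=\psi(1)=0$ and $\psi'(1)=-2$. Consequently $h$ is uniformly continuous, and
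\begin{equation}
h(z+z')\leq h(z)+h(z'),\qquad h(-t)\leq2t\quad\text{for }t\geq0. \label{sub}
\end{equation}
For the first inequality, take $z,z'\in[0,1]$. Use the concavity of $\psi$ if $z+z'\leq1$, and that of $\psi(1-\cdot)$ otherwise.\medskip

\emph{The upper bound.} Let $s=\lfloor\lambda\rfloor$, $n=s-1$ and $\xi=\sqrt\vartheta$. Set
\[
T=\vartheta n(\lambda-2)-\xi^3(1-\xi)\lambda=\xi^2\lambda^2-(3\xi^2+\xi^3)\lambda+O(1).
\]
With a large constant $C$, put $a=\lfloor\sqrt T\rfloor$ and $b=\lceil\sqrt{T-a^2+C}\rceil$. For large $m$,
\[
a=\xi\lambda+O(1),\quad a\leq n,\quad b^2\leq3\lambda,\quad C\leq a^2+b^2-T=O(\sqrt\lambda).
\]

Let $H$ consist of $K_n$ and two nonadjacent vertices $u,v$, joined to $a$ and $b$ vertices of $K_n$ respectively. Join a new vertex $r$ to all of $H$, and add pendant edges at $r$ to obtain a graph $G$ with $m$ edges. If $x_r=\lambda$ and $\mathbf x$ equals $1$ on the added pendant vertices, then
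\[
\Phi:=\frac1\lambda\langle A(G)\mathbf x,\mathbf x\rangle-\|\mathbf x\|^2=\sum_{ij\in E(H)}\left(\frac{2x_ix_j}{\lambda}-1\right)-\sum_{i\in V(H)}(x_i-1)^2.
\]
Take $x_u=1+a/2$ and $x_v=1+b/2$. On $K_n$ take $x_i=\lambda/2+\gamma_i$, where $\gamma_i=\frac\xi2(1-a/n)$ for $i\in\Gamma(u)$ and $\gamma_i=-\frac\xi2a/n$ otherwise. Then $\sum\gamma_i=0$, and
\[
D:=\sum\gamma_i^2=\tfrac14\xi^3(1-\xi)\lambda+O(1).
\]
Up to errors $O(1)$ independent of $C$, the clique contributes $-\vartheta n(\lambda-2)/4-D$ to $\Phi$. The vertex $u$ with its edges contributes $a^2/4+2D$, and the vertex $v$ with its edges contributes $b^2/4$. So $4\Phi=a^2+b^2-T+O(1)>0$ if $C$ is large enough, and $\mu(G)>\lambda$.

The vertices $u$ and $v$ have $a+1$ and $b+1$ neighbors in the clique $K_s$ formed by $K_n$ and $r$. Hence
\begin{align*}
8c(G)&=g(s)+4(s-2)(a^2+a+b^2+b)+O(b^2)\\
&=g(s)+4\xi^2\lambda^3+4(\xi-5\xi^2-\xi^3-\xi^4)\lambda^2+O(\lambda^{3/2}).
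\end{align*}
Since $g(s)=g(\lambda)-4\xi^2\lambda^3+(18\xi^2+6\xi^4)\lambda^2+O(\lambda)$, we conclude that
\[
8f(m)\leq g(\lambda)+\psi(\vartheta)\lambda^2+O(\lambda^{3/2}).
\]

\emph{The lower bound.} Take a graph attaining $f(m)$, and let $G$ be a component with the same spectral radius $\mu>\lambda$. It is not a star, and by the upper bound it satisfies (\ref{hyp}). We keep the notation of the proof of Theorem \ref{th1}.

By (\ref{stab}) and the upper bound, each of $\eta$, $2-\delta$ and $\mu-\lambda$ is $O(1/\mu)$. In particular $k=\lambda-1+o(1)$, $\beta=1+O(1/\mu)$ and $S(Z)=O(\mu)$. By Claim \ref{cl3}, $\sum y_v^j=k+O(1)$ for each fixed $j\geq1$, and
\begin{equation}
\sum y_v|1-y_v|\leq\sigma-k+2(\beta-1)\sigma=O(1). \label{dev}
\end{equation}

We refine Claim \ref{cl4}. Lemma \ref{le2}(b) gives $J(Z)\geq-O(\mu^{3/2})$. Substituting $d_H(v)=\rho_v+w_v$ and $w_v=\nu y_v^2-y_v^2(1-y_v^2)$ in (\ref{cH}), we get
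\[
8c(H)\geq g(k)-4\nu\sum\rho_vy_v^2+2\nu^2\sum y_v^2(1-y_v^2)-O(\mu^{3/2}).
\]
By Claim \ref{cl5} and (\ref{SZ}), the last two terms of (\ref{sum}) total at least $4\nu\sum\rho_v-o(\mu^2)$. Thus
\[
8c(G)-g(\mu)\geq4\nu\sum\rho_v(1-y_v^2)+2\nu^2\sum y_v^2(1-y_v^2)-o(\mu^2).
\]

The eigenequation gives $d_H(v)\geq\nu y_v/\beta$, so $\rho_v\geq\nu y_v(1-y_v)-O(y_v)$. We use this when $y_v\leq1$. When $y_v>1$, we have $y_v-1=O(1/\mu)$, so these vertices contribute $O(1)$ to both sums in the next display. In view of (\ref{dev}),
\[
\sum\rho_v(1-y_v^2)\geq\nu\sum y_v(1-y_v)(1-y_v^2)-O(1).
\]
Therefore
\begin{equation}
8c(G)-g(\mu)\geq\nu^2\sum\psi(y_v^2)-o(\mu^2). \label{psi}
\end{equation}

Let $K=\{v:y_v\geq1-\mu^{-1/4}\}$, and write $\mathbf y=\mathbf y'+\mathbf y''$, where $\mathbf y'$ is the part supported on $K$. Set $\kappa=\|\mathbf y'\|^2$ and $t=|K|-\kappa$. By (\ref{dev}), $\|\mathbf y''\|^2=O(\mu^{1/4})$. Since $\psi(y^2)=2(1-y^2)(1-(1-y)^2)$, (\ref{dev}) also gives
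\[
\sum_{v\in K}\psi(y_v^2)=2t+o(1).
\]

The matrix $Z$ has norm $O(\mu^{1/2})$, because $\tr Z^2=S(Z)+\sum y_v^4$. From $Z\mathbf y=-\mathbf y$ we obtain
\[
\langle Z\mathbf y',\mathbf y'\rangle=\langle Z\mathbf y'',\mathbf y''\rangle-\kappa+\|\mathbf y''\|^2=-\kappa+O(\mu^{3/4}).
\]
Hence
\[
\kappa^2-\kappa-O(\mu^{3/4})\leq\langle A(H)\mathbf y',\mathbf y'\rangle\leq(|K|-1)\kappa,
\]
and so $t\geq-o(1)$. As $|K|$ is an integer, $h(\kappa)=h(-t)\leq2t+o(1)$. Now (\ref{sub}) gives
\[
\sum\psi(y_v^2)\geq h(\kappa)+\sum_{v\notin K}h(y_v^2)-o(1)\geq h(k)-o(1)=h(\lambda)-o(1).
\]
Together with (\ref{psi}) and $g(\mu)>g(\lambda)$, this proves Theorem \ref{th2}.\hfill$\square$

\subsection*{Concluding remarks}

Li \cite{Li26} proved that if $\mu>\sqrt m$, then $e(G-v)>\binom{\mu-1}{2}$ for every vertex $v$. For large $m$, Theorem \ref{th1} strengthens this result. Indeed, a $4$-cycle through $v$ is determined by its two edges in $G-v$, and these edges are adjacent. A $4$-cycle avoiding $v$ contains two pairs of disjoint edges, and each such pair lies in at most two $4$-cycles. So
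\[
c(G)\leq\binom{e(G-v)}{2},\qquad\text{while}\qquad3\binom\mu4=\binom{\binom{\mu-1}{2}}{2}.
\]

Li's bound holds for every $m$, and the right side of (\ref{main}) is positive for all $\mu>3$. This suggests the following common extension of Theorem \ref{th1} and Nikiforov's theorem, which remains open.

\begin{conjecture}
Inequality (\ref{main}) holds whenever $m\geq9$, $\mu\geq\sqrt m$, and $G$ is not a star.
\end{conjecture}

\end{document}
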